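# What Can a Biased Continuous Instrumental Variable Reveal?

Claude

*Autonomous unpublished manuscript*

## Sharp Partial Identification Bounds, the Limits of Strengthening, and Inference under Biased Randomization

**Abstract**: Excess travel time to a high-level neonatal unit is a continuous instrumental variable (IV), and matched studies often *strengthen* such an IV by pairing participants whose doses are far apart. Chen, Cho and Zhang (2024) bounded the average treatment effect in these designs while letting hidden bias grow with the dose gap. We determine what this bias assumption allows any design and any analysis to learn. For bounded outcomes, and without smoothness conditions, the sharp bounds on effects at the margin of compliance are limits of sums of two-dose transport problems. They determine the sharp bounds on the average effect up to explicit weights, and binary outcomes admit exact formulas. We then show that strengthening never increases the attainable design sensitivity: pairing without regard to the dose is optimal, and a dose caliper can be strictly worse. Moreover, all pair designs can miss all but an arbitrarily small fraction of the sharp lower bound. Finally, we construct confidence limits for the sample average treatment effect of the entire cohort. They are valid in finite samples, are computed by linear programming, and attain the sharp bounds asymptotically.

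## 1 Introduction

### 1.1 Should a continuous IV be strengthened?

Does delivery at a high-level neonatal intensive care unit (NICU) save premature babies? Baiocchi et al. (2010) studied this question with excess travel time as an IV. They raised the compliance rate by pairing similar mothers with very different travel times and discarding the rest. Their design changed both the cohort and the complier subgroup.

Chen, Cho and Zhang (2024) addressed these changes by keeping the matched sample close to a template and bounding its sample average treatment effect (SATE). In their sensitivity model $\mathcal M_\gamma$, the odds of the two possible dose assignments in a pair are at most $\exp(\gamma\times\text{dose gap})$. A wider gap therefore gives more compliance and permits more bias. Their analysis does not say which design is best, or how close its bounds are to the best possible.

### 1.2 Strengthening; criticism; bounds with an imperfect IV

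Small and Rosenbaum (2008) and Ertefaie et al. (2018) found that stronger IVs resist larger biases when all pairs share one bound on the bias. Heng et al. (2023) argued that a common bound is inappropriate for continuous doses, and showed in a different framework that strengthening may help or hurt. Heng, Chiu and Kang (2024) derived design sensitivities of specified tests under dose-dependent bias, and found that weighting by dose can hurt. Zhang, Small and Heng (2024) and Zhang and Heng (2024) studied matched sets with treatment doses.

The closest identification results concern continuous treatments. Dalal and Tchetgen Tchetgen (2025) used a class of odds-ratio models containing ours. Building on Yadlowsky et al. (2022), they bounded dose–response curves by expectiles. Zhang (2025) bounded average derivative effects one dose at a time under a related marginal model, leaving attainability open.

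For IVs, Diegert et al. (2026) relaxed exogeneity and exclusion through linear programs, without first-stage monotonicity. Acerenza et al. (2026) gave outer bounds for a confounded continuous IV under sign restrictions. Tan et al. (2026) used optimal transport to obtain bounds with a valid IV. To our knowledge, neither the sharp bounds nor the best design sensitivity was known for a continuous IV under $\mathcal M_\gamma$.

### 1.3 Comparing nearby doses; caveats

Under $\mathcal M_\gamma$, log odds of bias add along the dose axis. A comparison of distant doses must allow for bias over the whole interval, including stretches where the IV moves nobody. Comparisons of nearby doses can omit these stretches, and their effects can be added because each participant switches treatment at most once.

Section 3 proves that these local comparisons exhaust the information about effects at the margin. Section 4 draws the consequences for design. Section 5 gives confidence limits that attain the sharp bounds on the average effect. Proofs are in Supplemental Material A.

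Sharpness here refers to the assumption that the bound of Chen, Cho and Zhang holds for every possible pair. The parametric model of Rosenbaum (1989) is a submodel, in which our bounds remain valid but need not be sharp.

## 2 Notation: potential outcomes and estimands

### 2.1 Potential outcomes

We condition on covariates until Section 5 and rescale the IV dose $Z$ to $[0,1)$. Its distribution $F$ has a positive density. We assume no interference, the exclusion restriction and monotonicity.

A participant has a *type* $w=(v,r_0,r_1)$. At dose $z$, she takes treatment $D=1\{v\le z\}$ and has outcome $R=r_D$. Write $O_z(w)=(D,R)$. Always-takers have $v=0$ and never-takers have $v=1$.

Outcomes lie in a compact set $\mathcal Y\subset[0,1]$, and the effect $\tau=r_1-r_0$ lies in a known interval $[K_0,K_1]$. The choice $[-1,1]$ imposes no restriction. Put
$$\mathcal C=\{(r_0,r_1)\in\mathcal Y^2:K_0\le\tau\le K_1\},\qquad \mathcal W=[0,1]\times\mathcal C,\qquad c=\tau-K_0\ge0 .$$
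We write $\mu(f)$ for $\int f\,d\mu$.

### 2.2 The IV-dose-dependent, biased randomization assumption

For $s\le t$, let $\Gamma_{st}=e^{\gamma(t-s)}$. A *$\gamma$-path* is a family $\mu=(\mu_z)_{0\le z\le1}$ of measures on $\mathcal W$ such that
$$\mu_0(\mathcal W)=1,\qquad \mu_s\le\mu_t\le\Gamma_{st}\,\mu_s\quad(s\le t).\tag{1}$$
Let $N(z)=\mu_z(\mathcal W)$ and $P_z=\mu_z/N(z)$. A population satisfies $\mathcal M_\gamma$ if, for some $\gamma$-path, the law of the type given $Z=z$ is $P_z$. Note that $\Gamma_{st}^{-1}P_s\le P_t\le\Gamma_{st}P_s$.

This is the pairwise bound imposed on all pairs. Under (1), $d\mu_z/d\mu_0=e^{u(w,z)}$ with $u(w,\cdot)$ nondecreasing and $\gamma$-Lipschitz. Two participants with doses $\{s,t\}$ therefore have assignment odds in $[\Gamma_{st}^{-1},\Gamma_{st}]$.

Conversely, suppose the dose densities $f_w$ satisfy this bound for all types and doses, and put $g_w=\log(f_w/f_{w_0})$ for a fixed type $w_0$. Then $|g_w'-g_{w'}'|\le\gamma$ almost everywhere. Hence $u(w,z)=\int_0^z(g_w'-\operatorname{ess\,inf}_{w'}g'_{w'})$ has slope in $[0,\gamma]$ and gives (1).

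### 2.3 Average treatment effect; sharp bounds

Let $Q$ be the law of $(Z,D,R)$, and let $Q_z$ be the law of $O_z(w)$ under $P_z$. The total variation distance between $Q_s$ and $Q_t$ is at most $\Gamma_{st}-1+e^\gamma\mu_0(s<v\le t)$. Thus $z\mapsto Q_z$ is right-continuous, has at most countably many discontinuities, and is determined by $Q$.

Let $\mathcal P_\gamma$ be the set of $\gamma$-paths that reproduce $Q$, assumed nonempty. The average treatment effect and its sharp bounds are
$$\kappa(\mu)=\int P_z(\tau)\,dF(z),\qquad \mathrm{LB}_\gamma=\min_{\mathcal P_\gamma}\kappa,\qquad \mathrm{UB}_\gamma=\max_{\mathcal P_\gamma}\kappa .$$
The extrema exist by Lemma 1 below. We call $Q$ *favorable* if it could have been generated by a valid IV, that is, if $\mathcal P_0\neq\emptyset$. This is the usual setting for comparing sensitivity analyses (Rosenbaum, 2004). In it, $Q_z(D=1,R\in\cdot)$ is nondecreasing in $z$ and $Q_z(D=0,R\in\cdot)$ is nonincreasing.

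## 3 Partial identification bounds

### 3.1 General outcomes

The measure $P^*(dw)=e^{u(w,v)}\mu_0(dw)/N(v)$ weights each type by its prevalence at its own threshold. We first bound $P^*(h)$ for continuous $h$. Taking $h=f(v)\tau$ gives weighted integrals of marginal treatment effects (Heckman and Vytlacil, 2005).

Between doses $s<t$, the observed law changes for two reasons. First, bias reweights $Q_s$ to a member of
$$\mathcal B_{st}=\{aQ_s/Q_s(a):a\text{ is measurable and }1\le a\le\Gamma_{st}\}.$$
Second, some participants switch treatment. Describe them by a measure $\varphi\ge0$ on $\mathcal C$, and let $\varphi^d$ be its image under $(r_0,r_1)\mapsto(d,r_d)$. The *two-dose problem* is
$$\delta_h(s,t)=\min\Big\{\int h(t,r_0,r_1)\,d\varphi:\ Q_t-\varphi^1+\varphi^0\in\mathcal B_{st}\Big\}.\tag{2}$$

Put $h_A(r_1)=\min_{r_0}h(0,r_0,r_1)$ and $h_N(r_0)=\min_{r_1}h(1,r_0,r_1)$, minimizing within $\mathcal C$. For a grid $\pi$ given by $0=t_0<\dots<t_J<1$, define
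$$S_h(\pi)=Q_0\{Dh_A(R)\}+\sum_{j=1}^J\delta_h(t_{j-1},t_j)+Q_{t_J}\{(1-D)h_N(R)\}.$$
The mesh $|\pi|$ is the largest gap, including $1-t_J$.

**Theorem 1.** *Let $h$ be continuous on $\mathcal W$.*

*(a) The limit $L(h)=\lim_{|\pi|\to0}S_h(\pi)$ exists, and $\min_{\mathcal P_\gamma}P^*(h)=L(h)$.*

*(b) Let $e_{st}(g)$ be the root $e$ of $\Gamma_{st}Q_s\{(g-e)_+\}=Q_s\{(e-g)_+\}$. Then*
$$\delta_h(s,t)=\sup_g\{Q_t(g)-e_{st}(g)\},$$
*over continuous $g$ with $g(1,r_1)-g(0,r_0)\le h(t,r_0,r_1)$ on $\mathcal C$.*

*(c) With $\omega_\pm(v)=\int e^{\pm\gamma|z-v|}\,dF(z)$,*
$$L(\omega_-c)\ \le\ \mathrm{LB}_\gamma-K_0\ \le\ L(\omega_+c)\ \le\ e^{2\gamma}L(\omega_-c).\tag{3}$$
*The same inequalities hold for $K_1-\mathrm{UB}_\gamma$ with $c$ replaced by $K_1-\tau$.*

**Remark 1.** The main content of (a) is attainment. Worst cases chosen separately on each short interval can be realized, in the limit, by a single population that fits the data at every dose. The approximation in (3) is multiplicative, so it remains informative for small effects. If the largest odds ratio over the dose range is $1.17$, the two sides differ by a factor of at most $1.37$.

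### 3.2 A binary outcome

The mortality analysis of Chen, Cho and Zhang uses a binary outcome and $K_0=0$. By the *binary case* we mean that $\mathcal Y=\{0,1\}$, $[K_0,K_1]=[0,1]$, $Q$ is favorable, and $m(z)=Q_z(R=1)$ is bounded away from $0$ and $1$. Put $\theta=\operatorname{logit}m$, which is then nondecreasing.

**Theorem 2.** *In the binary case, suppose $m\in C^1[0,1]$.*

*(a) The limits in (3) are*
$$L(\omega_\pm\tau)=\int_0^1\omega_\pm\,m(1-m)\,(\theta'-\gamma)_+\,dz.\tag{4}$$

*(b) Let $\xi$ and $\eta$ solve*
$$\xi'=-\gamma\xi+\Big\{\frac{(1+\xi)m'}{m}-\gamma(1-m)\Big\}_+,\qquad\xi(0)=0,$$
$$-\eta'=-\gamma\eta+\Big\{\frac{(1+\eta)m'}{1-m}-\gamma m\Big\}_+,\qquad\eta(1)=0.$$
*Put $\kappa_1=m\xi/(1+\xi)$ and $\kappa_0=(1-m)\eta/(1+\eta)$. For each $z$, the sharp lower bound on $P_z(\tau)$ is $\kappa_1(z)+\kappa_0(z)$. The sharp lower bounds on $E(\tau D)$ and $E\{\tau(1-D)\}$ are $\int\kappa_1\,dF$ and $\int\kappa_0\,dF$.*

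*(c) Suppose $\gamma\le\min\theta'$. Write $m_0=m(0)$, $m_1=m(1)$, and*
$$c_0=1-m_0-(1-m_1)\lambda,\qquad c_1=m_1\lambda-m_0e^\gamma,\qquad C_\lambda(z)=\max\{c_0,\,c_1e^{-\gamma(1-z)}\}.$$
*Then*
$$\mathrm{LB}_\gamma=\min_{\lambda:\ c_0\le c_1\le e^\gamma c_0}\ \int\frac{C_\lambda(z)}{m_0e^{\gamma z}+(1-m_1)\lambda+C_\lambda(z)}\,dF(z).$$

**Remark 2.** In the NICU study, $E(\tau D)$ is the mortality that would be averted by moving all low-level deliveries to high-level units. Part (c) shows that outcomes at the extreme doses suffice for the sharp lower bound when $\gamma\le\min\theta'$. In contrast, suppose $\theta(1)-\theta(0)\le\gamma<\max\theta'$. Bias can then explain the entire contrast between the extreme doses, yet (4) is positive.

## 4 Study design

Throughout this section, $K_0=0$ and $Q$ is favorable. Thus $\kappa=0$ is Fisher's null hypothesis of no effect.

A *pair design* forms $I$ pairs with doses $s_i<t_i$ without consulting $D$ or $R$. Given the doses, the $2I$ responses are independent with laws $Q_{s_i}$ and $Q_{t_i}$, and labels within pairs are random.

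A *valid pair analysis* is a test of Fisher's null, or a lower confidence limit for the SATE of the matched sample. It must have error probability at most $\alpha$ for all fixed types, whenever pairs are assigned independently with odds in $[\Gamma_{s_it_i}^{-1},\Gamma_{s_it_i}]$. The impossibility results below also apply to asymptotic procedures, up to their coverage error.

### 4.1 Does strengthening increase design sensitivity?

Design sensitivity is the supremum of the values of $\gamma$ at which the null can be rejected consistently. Let $H_z$ be the law of $R$ given $Z=z$. Define $\rho(s,t)\in[0,\infty]$ as the least $\log\Gamma$ such that
$$H_t(E_1)H_s(E_2)\le\Gamma\,H_s(E_1)H_t(E_2)\quad\text{for all Borel sets }E_1,E_2.\tag{5}$$
This is Hilbert's projective distance. Put
$$\gamma^*=\sup_{s<t}\frac{\rho(s,t)}{t-s}.$$

**Theorem 3.** *(a) $\mathrm{LB}_\gamma>0$ if and only if $\gamma<\gamma^*$. In particular, no design and analysis has design sensitivity above $\gamma^*$.*

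*(b) Let the dose pairs be independent draws from a law $\nu$, and let $\gamma_\nu$ be the $\nu$-essential supremum of $\rho(s,t)/(t-s)$. If $\gamma\ge\gamma_\nu$, every valid pair test has power at most $\alpha$. There is a valid pair test, depending on neither $Q$ nor $\nu$, whose power tends to one whenever $\gamma<\gamma_\nu$.*

*(c) Pairing at random, without regard to the dose, gives $\gamma_\nu=\gamma^*$. In the binary case with $\theta\in C^1[0,1]$, we have $\gamma^*=\max\theta'$. A design whose gaps are all at least $d_0>0$ then has $\gamma_\nu<\gamma^*$, unless $\theta'\equiv\gamma^*$ on an interval of length $d_0$.*

**Remark 3.** Suppose $\theta(z)=\theta_0+\beta\,\Phi\{20(z-1/2)\}$, where $\beta>0$ and $\Phi$ is the standard normal distribution function. Random pairing has design sensitivity about $8\beta$. A caliper of half the dose range allows at most $2\beta$, and pairing the extremes allows about $\beta$. With a common bias bound for all pairs, the proof of (b) gives the criterion $\rho(s,t)$ in place of $\rho(s,t)/(t-s)$. This explains why that model favors strengthening.

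### 4.2 Can a pair design attain the sharp bounds?

Pairs suffice to detect an effect. They need not suffice to bound its size.

**Theorem 4.** *For every $\gamma>0$ and $\epsilon>0$, there is a law $Q$ in the binary case with*
$$\mathrm{LB}_\gamma\ge e^{-\gamma}\{\operatorname{expit}(\gamma/2)-1/2\}$$
*such that, for every $I$, every pair design and every valid pair lower confidence limit $\hat\kappa$,*
$$\Pr(\hat\kappa>\epsilon)\le\alpha+\epsilon .$$

### 4.3 How large should the dose gap be?

**Proposition 1.** *In the binary case, let $\theta\in C^3[0,1]$. Suppose $\theta'$ has a unique maximum at an interior point $z^*$, with $\theta'''(z^*)<0$. Suppose the dose density is bounded above and away from zero. With $n$ independent participants, test Fisher's null at $\gamma_n=\gamma^*-\epsilon_n$, where $\epsilon_n\downarrow0$.*

*(a) If $n\epsilon_n^{7/2}\to0$, every level-$\alpha$ test under $\mathcal M_{\gamma_n}$, paired or not, has power at most $\alpha+o(1)$.*

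*(b) If $n\epsilon_n^{7/2}\to\infty$, a pair design with gaps of order $\epsilon_n^{1/2}$ has a valid test with power tending to one.*

*(c) There is a constant $M$ such that, if all gaps exceed $M\epsilon_n^{1/2}$, every valid pair test has power at most $\alpha$.*

The largest bias that $n$ participants can withstand therefore falls short of $\gamma^*$ by order $n^{-2/7}$. This rate is achieved with dose gaps that *shrink* at rate $n^{-1/7}$.

## 5 Inference for partial identification bounds

### 5.1 Finite-sample inference that attains the sharp bounds

Fix the types of all $n$ participants, and let $\bar\kappa=n^{-1}\sum_i\tau_i$. Divide the participants into blocks using covariates only. Block $b$ has size $n_b$, and nobody is discarded.

The *block model* assumes independent doses. Participant $i$ in block $b$ has dose law proportional to $e^{u_i(z)}G_b(dz)$, where $u_i$ is nondecreasing and $\gamma$-Lipschitz. Both $u_i$ and $G_b$ are unknown.

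For a $\gamma$-path $\mu$, define the residual measure
$$\Delta_b(\mu)=\frac1{n_b}\sum_{i\in b}\delta_{Z_i}\otimes\big\{\mu_{Z_i}\circ O_{Z_i}^{-1}-N(Z_i)\,\delta_{(D_i,R_i)}\big\},$$
where $\delta_x$ is the point mass at $x$. Let $\|\Delta\|$ be the mean absolute value of the distribution function of $\Delta$ over $[0,2]^3$. The residual is linear in $\mu$ because we have not normalized, a device of Charnes and Cooper (1962).

The average effect is still nonlinear through $N$, so we enumerate approximations to $N$. Let $\mathcal S_J$ consist of the step functions on the intervals $[j/J,(j+1)/J)$ that start at $1$ and are multiplied at each step by $1$ or $e^{\gamma/J}$. Define
$$\Lambda_b=\min_{\ell\in\mathcal S_J}\ \inf_\mu\Big\{\frac{e^{-2\gamma/J}}{n_b}\sum_{i\in b}\frac{\mu_{Z_i}(c)}{\ell(Z_i)}+n_b^{1/4}\|\Delta_b(\mu)\|\Big\},\tag{6}$$
where the infimum is over $\gamma$-paths with $N(Z_i)\ge\ell(Z_i)$ for all $i\in b$. Finally, put
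$$\widehat{\mathrm{LB}}=K_0+\sum_b\frac{n_b}{n}\big(\Lambda_b-e^\gamma n_b^{-1/4}\big)-\frac1n\Big\{\frac{\log(1/\alpha)}2\sum_bn_b\big(K_1-K_0+2e^\gamma n_b^{1/4}\big)^2\Big\}^{1/2}.$$

For the asymptotic statements, participants are independent draws from a population with covariates $X\in[0,1)^p$. The assumptions of Section 2 hold given $X=x$, with sharp lower bound $\mathrm{LB}_\gamma(x)$. Write $\mathrm{LB}=E\{\mathrm{LB}_\gamma(X)\}$.

**Theorem 5.** *(a) Under the block model, $\Pr(\widehat{\mathrm{LB}}\le\bar\kappa)\ge1-\alpha$ for all types, block sizes and $J$.*

*(b) Form blocks from dyadic cubes of side $h_n$, with $h_n\to0$ and $nh_n^p\to\infty$. Compute $\widehat{\mathrm{LB}}$ with $J_n\to\infty$ and $\gamma_n\to\gamma$. Then $\Pr(\widehat{\mathrm{LB}}\ge\mathrm{LB}-\epsilon)\to1$ for every $\epsilon>0$.*

*(c) Suppose $X$ takes finitely many values. Every lower confidence limit $\hat\kappa$ that is valid under the block model, with these values as blocks, satisfies $\Pr(\hat\kappa>\mathrm{LB}+\epsilon)\le\alpha+o(1)$.*

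**Remark 4.** For finite $\mathcal Y$, only the position of $v$ among the observed doses matters, and (1) need only be imposed between consecutive doses. Each infimum in (6) is then a linear program with $O(n_b^2|\mathcal Y|^2)$ variables and constraints. Taking $J=\lceil\log_2n\rceil$ requires at most $n$ programs per block. Replacing $c$ by $K_1-\tau$ gives the corresponding upper limit.

**Remark 5.** Inexact blocking can be absorbed into $\gamma_n$. Suppose participants with covariates $x$ and $x'$ satisfy the odds bound with parameter $\gamma+M\|x-x'\|_\infty$. By the equivalence in Section 2.2, the block model holds with $\gamma_n=\gamma+Mh_n$. Parts (a) and (b) then apply together in every fixed dimension.

### 5.2 A closed-form statistic for matched sets

A simpler method is available conditionally on the doses. Take $K_0=0$ and a matched set of $k$ participants satisfying the block model. Let its doses be $z_1<\dots<z_k$, with corresponding outcomes $R_{(1)},\dots,R_{(k)}$.

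Using only these doses and independent information, choose *links* $(j,l)$ with $j<l$ whose intervals $(z_j,z_l]$ are disjoint. Put $p_j=1/\sum_{l=1}^k e^{-\gamma|z_j-z_l|}$ and $\psi_\Gamma(x)=\min(x,\Gamma x)$. With $\Gamma=\Gamma_{z_jz_l}$ in each term, define
$$T=\sum_{\text{links }(j,l)}\frac{1+\Gamma^{-1}}{k\min(1,p_j+p_l)}\ \psi_\Gamma\big(R_{(l)}-R_{(j)}\big).$$

**Proposition 2.** *Given the types and the unordered doses, $E(T)\le k^{-1}\sum_{i=1}^k\tau_i$.*

**Remark 6.** For $k=2$, this is the statistic in Theorem 1 of Chen, Cho and Zhang; the asymmetric score goes back to Fogarty (2020). Across independent sets, Hoeffding's inequality gives a confidence limit for $\bar\kappa$.

In the setting of Theorem 2, a link from $s$ to $t$ has
$$E\psi_\Gamma=m(t)\{1-m(s)\}-\Gamma m(s)\{1-m(t)\}=m(1-m)(\theta'-\gamma)(t-s)+o(t-s).$$
Also, $kp_j-1/\omega_-(z_j)\to0$ as $k\to\infty$. Large sets with short links covering $\{\theta'>\gamma\}$ therefore bring $E(T)$ arbitrarily close to $L(\omega_-\tau)$.

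## 6 Discussion

Chen, Cho and Zhang sought informative bounds on an effect whose definition does not depend on the pairing. Theorem 5 achieves this for the entire cohort, with asymptotically sharp bounds. Theorem 4 shows that no choice of caliper or template can guarantee the same in a pair analysis.

These results do not rule out efficiency gains from strengthening when little bias is expected, and Theorem 2(c) describes a regime where the extreme doses suffice. When robustness is the aim, however, the informative doses are those where the outcome distribution changes fastest. They may be the very doses that a near/far design discards.

Some questions remain. We give no convergence rate in Theorem 5, and its finite-sample corrections are conservative. For rare outcomes, Proposition 2 is likely the more practical method. Beyond Theorem 2(c), our explicit formula for the cohort bound is accurate only up to the weights in (3). We have not reanalyzed the Pennsylvania data.

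## Supplemental Material A: Proofs

### A.1 Two lemmas

**Lemma 1.** *Let $\mu^n$ be $\gamma_n$-paths, let $\gamma_n\to\gamma$, and let $F_n\to F$ weakly. Along a subsequence, there is a $\gamma$-path $\mu$ such that $\mu^n_z(f)\to\mu_z(f)$ uniformly in $z$ for every continuous $f$. Along it, $F_n(dz)\mu^n_z(dw)$ converges weakly to $F(dz)\mu_z(dw)$, and the images under $(z,w)\mapsto(z,O_z(w))$ converge as well. The same holds with $P$ in place of $\mu$.*

*Proof.* By (1),
$$|\mu^n_t(f)-\mu^n_s(f)|\le\|f\|_\infty e^{\gamma_n}\big(e^{\gamma_n|t-s|}-1\big).$$
The Arzelà–Ascoli theorem and separability of $C(\mathcal W)$ give the subsequence, and (1) passes to the limit. Testing against products of continuous functions gives joint weak convergence.

The map $(z,w)\mapsto(z,O_z(w))$ is continuous off $\{v=z\}$. This set is null because $F$ is atomless and $\mu_z\le e^\gamma\mu_0$. Finally, $N^n\to N\ge1$ uniformly. ∎

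In particular, $\mathcal P_\gamma$ is compact and $\kappa$ is continuous on it.

Every $\mu\in\mathcal P_\gamma$ supplies a feasible point of (2). Let $\varphi$ be the $(r_0,r_1)$-marginal of $P_t$ restricted to $\{s<v\le t\}$. Then $Q_t-\varphi^1+\varphi^0$ is the law of $O_s$ under $P_t$, which belongs to $\mathcal B_{st}$ by (1).

The set $\mathcal B_{st}$ consists of the probability measures $Q'$ with $\lambda Q_s\le Q'\le\lambda\Gamma_{st}Q_s$ for some $\lambda\in[\Gamma_{st}^{-1},1]$. It is therefore convex and weakly compact. Every feasible $\varphi$ has mass at most one, so the minimum in (2) is attained.

**Lemma 2 (gluing).** *Fix a continuous $h$ and doses $0\le t_0<\dots<t_J<1$. Let $\varphi_j$ attain $\delta_h(t_{j-1},t_j)$. There is a $\gamma$-path with thresholds in $\{0,t_1,\dots,t_J,1\}$ such that:*

1. *its observed law at each $t_j$ is $Q_{t_j}$;*
2. *for $j\ge1$, the restriction of $P_{t_j}$ to $\{v=t_j\}$ has outcome marginal $\varphi_j$;*
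3. *$h=h_A(r_1)$ on $\{v=0\}$ and $h=h_N(r_0)$ on $\{v=1\}$, almost surely.*

*Proof.* Write
$$Q'_j=Q_{t_j}-\varphi_j^1+\varphi_j^0=a_jQ_{t_{j-1}}/Q_{t_{j-1}}(a_j),\qquad 1\le a_j\le\Gamma_{t_{j-1}t_j}.$$
Since $\varphi^0_j$ and $\varphi_j^1$ live in different treatment arms, $\varphi_j^0\le Q'_j$.

Define a Markov kernel $T_j$ as follows. A treated state stays fixed. A state $(0,r_0)$ moves with probability $d\varphi_j^0/dQ'_j$ to $(1,r_1)$, where $r_1$ is drawn from $\varphi_j(\cdot\mid r_0)$, and otherwise stays fixed. Then $Q'_jT_j=Q_{t_j}$.

Run a chain $o_0,\dots,o_J$ with $o_0\sim Q_{t_0}$ and these kernels. Assign it a type by the following rules.

- If it switches at step $j$, set $v=t_j$ and read both outcomes from the chain.
- If it starts treated, set $v=0$ and choose $r_0$ measurably to attain $h_A$.
- If it ends untreated, set $v=1$ and choose $r_1$ measurably to attain $h_N$.

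The relevant sections of $\mathcal C$ are compact. They are almost surely nonempty because $\mathcal P_\gamma\ne\emptyset$ and the law of $o_j$ is equivalent to $Q_{t_j}$. The resulting type satisfies $O_{t_j}(w)=o_j$. Let $\mu_0$ be its law and put
$$d\mu_{t_j}/d\mu_0=\prod_{l=1}^ja_l(o_{l-1}).$$
Interpolate the log density linearly between grid points, and keep it constant before $t_0$ and after $t_J$. This gives a $\gamma$-path.

Suppose $o_{j-1}\sim Q_{t_{j-1}}$ under $P_{t_{j-1}}$. Then $o_{j-1}\sim Q_j'$ under $P_{t_j}$. The density at $t_j$ involves only $o_0,\dots,o_{j-1}$, so step $j$ still has kernel $T_j$ under $P_{t_j}$. Properties 1 and 2 follow by induction, and property 3 holds by construction. ∎

### A.2 Proof of Theorem 1

Directly from its definition, $P^*$ has mass at most $e^\gamma$ and
$$e^{-\gamma|z-v|}\le dP_z/dP^*\le e^{\gamma|z-v|}.\tag{7}$$

(a) Fix $\mu\in\mathcal P_\gamma$. Split $\mathcal W$ into $\{v=0\}$, the sets $\{t_{j-1}<v\le t_j\}$, and $\{v>t_J\}$. On these sets, replace $P^*$ by $P_0$, $P_{t_j}$ and $P_{t_J}$, respectively. Replace the argument $v$ of $h$ by $0$, $t_j$ and $1$.

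By (7) and uniform continuity, this changes $P^*(h)$ by $o(1)$ as $|\pi|\to0$. Each resulting term is at least the corresponding term of $S_h(\pi)$, using the feasible points described in A.1. Hence
$$P^*(h)\ge\limsup_{|\pi|\to0}S_h(\pi).$$

For the converse, choose grids along which $S_h(\pi)$ tends to its limit inferior. Lemma 2 gives paths $\mu^\pi$ with $P^{\pi*}(h)=S_h(\pi)$.

Put $t_{J+1}=1$. For $z\in[t_j,t_{j+1})$, no threshold of $\mu^\pi$ lies in $(t_j,z]$. Its observed law at $z$ is therefore within $e^{\gamma|\pi|}-1$ of $Q_{t_j}$ in total variation, and so converges to $Q_z$ at every continuity point. By Lemma 1, a subsequence converges to a path in $\mathcal P_\gamma$.

It remains to check that $P^*(h)$ is continuous in the path. Take a finite continuous partition of unity $(\chi_l)$ on $[0,1]$, with $\chi_l$ supported within distance $\epsilon$ of a point $z_l$. By (7), for every path,
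$$\Big|P^*(h)-\sum_lP_{z_l}\{h\chi_l(v)\}\Big|\le\|h\|_\infty e^\gamma(e^{\gamma\epsilon}-1).$$
Thus $P^*(h)$ is a uniform limit of continuous functionals. The limiting path attains $\liminf S_h(\pi)$, which proves (a).

(b) Write (2) as
$$\min_{\varphi(\mathcal C)\le1,\ Q'\in\mathcal B_{st}}\ \sup_g\big[\varphi\{h(t,\cdot)\}+(Q_t-\varphi^1+\varphi^0-Q')(g)\big].$$
The objective is continuous and affine in each argument, and the minimization is over a compact convex set. The minimax theorem (Sion, 1958) gives
$$\delta_h(s,t)=\sup_g\Big[Q_t(g)-\max_{Q'\in\mathcal B_{st}}Q'(g)-\max_{\mathcal C}\{g(1,r_1)-g(0,r_0)-h(t,r_0,r_1)\}_+\Big].$$
Subtracting the last maximum from $g(1,\cdot)$ makes $g$ feasible and does not lower the bracket. Finally, $\max_{\mathcal B_{st}}Q'(g)$ is the number $e$ with $\max_aQ_s\{a(g-e)\}=0$. The maximizing $a$ equals $\Gamma_{st}$ on $\{g>e\}$ and $1$ elsewhere, so $e=e_{st}(g)$.

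(c) Since $c\ge0$, integrating (7) gives $P^*(\omega_-c)\le\kappa-K_0\le P^*(\omega_+c)$. Minimize over $\mathcal P_\gamma$, apply (a), and use $\omega_+\le e^{2\gamma}\omega_-$. The argument for $K_1-\tau$ is identical. ∎

### A.3 Proof of Theorem 2

Write $q_{dr}(z)=Q_z(D=d,R=r)$. A law on the four cells is determined by $q_{01}$, $q_{10}$ and $m$.

(a) Without any smoothness assumption, we claim that
$$\delta_\tau(s,t)=\big[m(t)-\operatorname{expit}\{\theta(s)+\gamma(t-s)\}\big]_+.\tag{8}$$
The choices $g(d,r)=r$ and $g=0$ in Theorem 1(b) give the lower bound.

For the upper bound, let $\tilde m=\min[m(t),\operatorname{expit}\{\theta(s)+\gamma(t-s)\}]$, so that $\tilde m\ge m(s)$. Reweight $Q_s$ by a function of $R$ to have mean outcome $\tilde m$. The result lies in $\mathcal B_{st}$ and equals $Q_t-\varphi^1+\varphi^0$ for
$$\varphi(0,1)=m(t)-\tilde m,\qquad \varphi(1,1)=q_{01}(s)\frac{\tilde m}{m(s)}-q_{01}(t),\qquad \varphi(0,0)=q_{10}(t)-q_{10}(s)\frac{1-\tilde m}{1-m(s)}.$$
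These masses are nonnegative because $Q$ is favorable, proving (8).

For $m\in C^1$, (8) equals $m(1-m)(\theta'-\gamma)_+(t-s)+o(t-s)$ uniformly. The boundary terms of $S_h$ vanish, so (4) follows.

(b) *Lower bounds.* For $\mu\in\mathcal P_\gamma$, let $A(z)=P_z(r_0=1)$. Then $P_z(\tau D)=m-A$. If $A\equiv0$, this is at least $\kappa_1$. Otherwise $A>0$, and $\tilde\xi=m/A-1\ge0$ is Lipschitz.

By (1), the ratio of the probabilities of two fixed sets of types changes by a factor of at most $\Gamma_{st}$ between $s$ and $t$. Comparing $\{\tau=1,v\le s\}$ with $\{r_0=1\}$ gives $\tilde\xi'\ge-\gamma\tilde\xi$ almost everywhere. Comparing $\{r_0=0\}$ with $\{r_0=1\}$ gives $A'\le\gamma A(1-A)$, that is,
$$\tilde\xi'\ge-\gamma\tilde\xi+(1+\tilde\xi)m'/m-\gamma(1-m).$$
So $\tilde\xi$ is a supersolution of the equation for $\xi$. Its right side is Lipschitz in $\xi$, whence $\tilde\xi\ge\xi$ and $P_z(\tau D)\ge\kappa_1(z)$. Reversing the dose, treatment and outcome gives $P_z\{\tau(1-D)\}\ge\kappa_0(z)$.

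*Attainment.* Fix $z_0\in[0,1]$. We construct masses $A$ and $B$ for outcome types $(1,1)$ and $(0,0)$. We also construct masses $S$ and $U$ for treated and untreated participants of outcome type $(0,1)$.

On $[0,z_0]$, put $A=m/(1+\xi)$ and define a switching density and four growth rates by
$$\phi=\{m'-\gamma A(1-m)\}_+,\qquad a_A=A'/A,\qquad a_S=a_A-\gamma,\qquad a_B=a_U=-\frac{m'-\phi}{1-m}.$$
On $(z_0,1]$, put $B=(1-m)/(1+\eta)$ and
$$\phi=(m'-\gamma Bm)_+,\qquad a_B=B'/B,\qquad a_U=a_B+\gamma,\qquad a_A=a_S=\frac{m'-\phi}{m}.$$

On $[0,z_0]$, the equation for $\xi$ says that $\kappa_1=A\xi$ satisfies $\kappa_1'=a_S\kappa_1+\phi$. Since $A+\kappa_1=m$ and $0\le\phi\le m'$, we get $a_A=(m'-\phi+\gamma\kappa_1)/m\ge0\ge a_B$. Moreover,
$$a_A-a_B=\frac{m'-\phi}{m(1-m)}+\frac{\gamma\kappa_1}{m}\le\frac{\gamma(A+\kappa_1)}m=\gamma .$$
By symmetry, at every dose the four rates lie in an interval of length $\gamma$, and $a_A\ge0\ge a_B$.

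Now define, on all of $[0,1]$,
$$A(z)=m_0\exp\int_0^za_A,\qquad B(z)=(1-m_1)\exp\Big(-\int_z^1a_B\Big).$$
At dose $z$, give type $(v,0,1)$ the density $\phi(v)\exp\int_v^za_S$ for $v\le z$, and $\phi(v)\exp(-\int_z^va_U)$ for $v>z$. The resulting masses satisfy
$$S'=a_SS+\phi,\quad S(0)=0,\qquad U'=a_UU-\phi,\quad U(1)=0 .$$
Hence $S=\kappa_1$ on $[0,z_0]$. On $[z_0,1]$, both $A+S$ and $m$ solve $y'=a_Ay+\phi$ with the same initial value. Thus $A+S=m$ everywhere. Similarly, $U=\kappa_0$ on $[z_0,1]$ and $B+U=1-m$ everywhere.

*Completion.* Give the remaining outcome types the threshold laws
$$\Pr\{v>z\mid(1,1)\}=q_{01}(z)/A(z),\qquad \Pr\{v\le z\mid(0,0)\}=q_{10}(z)/B(z),\qquad 0\le z<1,\tag{9}$$
using the same laws at every dose. These are distributions because $Q$ is favorable, $A$ is nondecreasing from $m_0$, and $B$ is nonincreasing to $1-m_1$. The construction now matches $q_{01}$, $q_{10}$ and $m$, and hence $Q$.

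Multiplying $P_z$ by $\exp\{-\int_0^z\min(a_A,a_B,a_S,a_U)\}$ gives a $\gamma$-path. It has $P_{z_0}(\tau)=\kappa_1(z_0)+\kappa_0(z_0)$. The choices $z_0=1$ and $z_0=0$ attain the two integrated bounds.

(c) Let $A$, $B$ and $C$ now be the masses under $\mu_z$ of outcome types $(1,1)$, $(0,0)$ and $(0,1)$. Put $\lambda=N(1)$. By (1), $A\le m_0e^{\gamma z}$ and $B\le(1-m_1)\lambda$. Hence $C(0)\ge c_0$, $C(1)\ge c_1$, and $C\ge C_\lambda$.

As $\lambda$ increases, $c_0$ decreases and $c_1$ increases. They cross at the value $m_1(1-m_0)-e^\gamma m_0(1-m_1)\ge0$, so $C_\lambda\ge0$. Therefore $P_z(\tau)=C/(A+B+C)$ is at least the stated integrand. That integrand is nonincreasing in $\lambda$ where $c_1\le c_0$, and nondecreasing where $c_1\ge e^\gamma c_0$. This proves the lower bound.

For $\lambda$ in the stated range, take $A=m_0e^{\gamma z}$, $B=(1-m_1)\lambda$ and $C=C_\lambda$. Their growth rates lie in $[0,\gamma]$, and $N=A+B+C$ has $N(0)=1$ and $N(1)=\lambda$.

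If $C\equiv0$, then $\theta'\equiv\gamma$ and $A/N=m$. Otherwise put $G=(mN-A)/C$. The logits of $A/N$ and $1-B/N$ have slopes at most $\gamma\le\theta'$. They equal $\theta$ at $0$ and at $1$, respectively. Thus $A/N\le m\le1-B/N$, which means $0\le G\le1$.

Now differentiate
$$\theta=\log(A+GC)-\log\{B+(1-G)C\}.$$
The terms not involving $G'$ total at most $\gamma$, and $G'$ has a positive coefficient. Hence $G'\ge0$. Use $G$ as the threshold distribution function for outcome type $(0,1)$. Complete the construction by (9), with $A/N$ and $B/N$ in place of $A$ and $B$. This path attains the stated integral. ∎

### A.4 Proofs of Theorems 3 and 4

We use the following *pair construction*. For each pair, apply Lemma 2 with $h=\tau$ to the grid $\{s_i,t_i\}$. Draw the two types independently from the resulting $P_{s_i}$ and $P_{t_i}$, and label them at random.

The observed data have the same law as under $Q$. Given the types, pairs are assigned independently with odds in $[\Gamma_{s_it_i}^{-1},\Gamma_{s_it_i}]$. Each participant's expected effect is at most $e^\gamma\delta_\tau(s_i,t_i)$.

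*Proof of Theorem 3.* We first show that
$$\rho(s,t)\le\gamma(t-s)\quad\text{implies}\quad\delta_\tau(s,t)=0.\tag{10}$$
By (5), $H_s$ and $H_t$ are equivalent, and the essential supremum of $dH_t/dH_s$ is at most $\Gamma_{st}$ times its essential infimum.

Let $p_z(r)=Q_z(D=1\mid R=r)$. Since $Q$ is favorable, $p_s\le p_t$ almost everywhere. Place $\varphi=(p_t-p_s)H_t$ on the diagonal $r_0=r_1$. Then
$$Q_t-\varphi^1+\varphi^0=(dH_t/dH_s)\,Q_s\in\mathcal B_{st},$$
and the cost is zero. This proves (10).

(a) If $\gamma\ge\gamma^*$, then (10) and (3) give $\mathrm{LB}_\gamma=0$. Conversely, a path with $\kappa=0$ has $r_0=r_1$ almost surely. Then $H_z$ is the law of $r_0$ under $P_z$, and (1) gives $\rho(s,t)\le\gamma(t-s)$ for all $s<t$.

(b) If $\gamma\ge\gamma_\nu$, the pair construction satisfies Fisher's null by (10). The power is therefore at most $\alpha$.

For the converse, we combine countably many scores, in the spirit of Howard and Pimentel (2021). Enumerate triples $(E_1,E_2,E)$ from countable generating algebras of outcome sets and of sets of dose pairs. Writing $R_s$ and $R_t$ for a pair's outcomes, give the pair the score
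$$1_E(s,t)\big[1\{R_t\in E_1,R_s\in E_2\}-\Gamma_{st}1\{R_s\in E_1,R_t\in E_2\}\big].\tag{11}$$
Under the null, exchanging the doses exchanges the two indicators, so the score has nonpositive mean.

Reject if, for some $k\ge1$, the average of the $k$th score exceeds $(1+e^\gamma)\{\log(2^k/\alpha)/(2I)\}^{1/2}$. Hoeffding's inequality and a union bound give level $\alpha$.

If $\gamma<\gamma_\nu$, approximation and countability give one enumerated pair $(E_1,E_2)$ that violates (5) with $\Gamma=\Gamma_{st}$ on a set of positive $\nu$-measure. Approximating that set by an enumerated $E$ gives a score with positive mean. The law of large numbers proves consistency.

(c) If $\gamma<\gamma^*$, then (5) with $\Gamma=\Gamma_{st}$ fails for some $s<t$. By right-continuity, it fails on a rectangle, which has positive probability under random pairing. Hence $\gamma_\nu=\gamma^*$.

In the binary case, $\rho(s,t)/(t-s)$ is the average of $\theta'$ on $[s,t]$. Its maximum over $t-s\ge d_0$ in $[0,1]^2$ is attained. It equals $\max\theta'$ only if $\theta'$ is maximal throughout that interval. ∎

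*Proof of Theorem 4.* Let $F$ be uniform, $D=R$, and $\theta(z)=\gamma\lfloor Jz\rfloor/J$, with $J\ge2$. This law is favorable: give everyone outcome type $(0,1)$ and threshold distribution function $m$.

By (8), $L(\tau)$ is the sum of the jumps of $m$, which is at least $\operatorname{expit}(\gamma/2)-1/2$. The lower bound on $\mathrm{LB}_\gamma$ follows from (3).

On the other hand, $\theta(t)-\theta(s)\le\gamma(t-s)+\gamma/J$. Thus (8) gives $\delta_\tau(s,t)\le\gamma/(4J)$ for every pair of doses. In the pair construction, Markov's inequality shows that the matched SATE exceeds $\epsilon$ with probability at most $e^\gamma\gamma/(4J\epsilon)$. Choose $J$ to make this at most $\epsilon$, and use the validity of $\hat\kappa$. ∎

### A.5 Proof of Proposition 1

There are constants $b_1,b_2>0$ such that
$$b_1(z-z^*)^2\le\gamma^*-\theta'(z)\le b_2(z-z^*)^2\qquad(0\le z\le1).$$

(a) Put $\tilde\theta(z)=\min_{s\le z}\{\theta(s)+\gamma_n(z-s)\}$. This function is nondecreasing and $\gamma_n$-Lipschitz, and
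$$0\le\theta(z)-\tilde\theta(z)\le\max_{s\le z}\int_s^z\{\epsilon_n-b_1(x-z^*)^2\}\,dx .$$
The right side is $O(\epsilon_n^{3/2})$ and vanishes when $|z-z^*|\ge2(\epsilon_n/b_1)^{1/2}$.

Construct a null population with $r_0=r_1=r$ and outcome log odds $\tilde\theta(z)$. Given $r$, let the threshold distribution function be $z\mapsto p_z(r)$. This population satisfies $\mathcal M_{\gamma_n}$ and has the same law of $D$ given $(Z,R)$ as $Q$. The Kullback–Leibler divergence between the two sample laws is $O(n\epsilon_n^{7/2})$. Pinsker's inequality proves (a).

(b) Let $x_n=\{\epsilon_n/(8b_2)\}^{1/2}$. Pair as many doses as possible in $[z^*-2x_n,z^*-x_n]$ with doses in $[z^*+x_n,z^*+2x_n]$. With probability tending to one, the number of pairs is of order $nx_n$.

Between the two doses of each pair, $\theta'\ge\gamma_n+\epsilon_n/2$. The score (11), with $E_1=\{1\}$, $E_2=\{0\}$ and all pairs retained, therefore has mean at least a constant times $\epsilon_nx_n$. Its Hoeffding test is consistent because $nx_n(\epsilon_nx_n)^2\to\infty$.

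(c) The average of $\theta'$ over $[s,t]$ is at most $\gamma^*-b_1(t-s)^2/12$. Take $M=(12/b_1)^{1/2}$, and apply (10) and the pair construction. ∎

### A.6 Proof of Theorem 5

(a) In block $b$, define a $\gamma$-path by
$$\mu^b_z\propto\sum_{i\in b}\frac{e^{u_i(z)}}{G_b(e^{u_i})}\,\delta_{w_i},$$
with a single constant chosen so that $N(0)=1$. The average over $i\in b$ of the laws of $(Z_i,w_i)$ is $F_b(dz)P^b_z(dw)$, where $F_b$ is the average dose law.

This has two consequences. First, $n_b^{-1}\sum_iP^b_{Z_i}(c)$ has expectation $n_b^{-1}\sum_ic(w_i)$. Second, at each point, the distribution function of $\Delta_b(\mu^b)$ has expectation zero. It is an average of independent variables bounded in absolute value by $e^\gamma$. Hence $E\|\Delta_b(\mu^b)\|\le e^\gamma n_b^{-1/2}$.

For $\gamma>0$, the integers $k_j=\lfloor J\log N(j/J)/\gamma\rfloor$ start at zero and have increments in $\{0,1\}$. The step function with values $e^{\gamma k_j/J}$ is therefore an $\ell\in\mathcal S_J$ with $\ell\le N\le e^{2\gamma/J}\ell$. For $\gamma=0$, take $\ell=1$. In either case,
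$$\Lambda_b\le V_b:=n_b^{-1}\sum_{i\in b}P^b_{Z_i}(c)+n_b^{1/4}\|\Delta_b(\mu^b)\|.$$

The variable $V=\sum_b(n_b/n)V_b$ satisfies
$$EV\le\bar\kappa-K_0+\sum_b(n_b/n)e^\gamma n_b^{-1/4}.$$
Changing the dose of one participant $i\in b$ changes $V$ by at most $d_i=(K_1-K_0+2e^\gamma n_b^{1/4})/n$. The bounded differences inequality (McDiarmid, 1989) gives $\Pr(V-EV>x)\le\exp(-2x^2/\sum_id_i^2)$, which proves (a).

(b) We first prove a deterministic claim. If a sequence of blocks has sizes tending to infinity and empirical laws converging weakly to $Q$, then
$$\liminf\Lambda_b\ge\mathrm{LB}_\gamma-K_0 .$$

Suppose the limit inferior is finite. Along a subsequence attaining it, take near minimizers $\mu^n$ in (6). Both terms in (6) are nonnegative, so $\|\Delta_b(\mu^n)\|\to0$. By Lemma 1, we may assume that $\mu^n$ converges to a $\gamma$-path $\mu$.

The residual is a difference of two positive measures. They converge weakly to $F(dz)\,\mu_z\circ O_z^{-1}$ and $N(z)\,Q$, respectively. Their distribution functions converge almost everywhere and are bounded, so the two limits coincide. Thus $\mu\in\mathcal P_\gamma$.

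Since $N^n(Z_i)\ge\ell(Z_i)$, the first term in (6) is at least
$$e^{-2\gamma_n/J_n}\,n_b^{-1}\sum_iP^n_{Z_i}(c).$$
This converges to $\kappa(\mu)-K_0\ge\mathrm{LB}_\gamma-K_0$, proving the claim.

Let $b(1)$ be the block of participant 1. For fixed $k$, exchangeability gives $\Pr(n_{b(1)}\le k)\le k/(nh_n^p)\to0$. By martingale convergence, the observed law conditional on the cube containing $X_1$ converges weakly, almost surely, to the observed law conditional on $X_1$. The other members of the block are independent draws from the former law. Hence the block's empirical law converges in probability to the latter.

Applying the claim along almost surely convergent subsequences gives
$$\{\mathrm{LB}_\gamma(X_1)-K_0-\Lambda_{b(1)}\}_+\to0$$
in probability. This variable is bounded, so its mean also tends to zero. Exchangeability and the law of large numbers yield
$$\sum_b(n_b/n)\Lambda_b\ge\mathrm{LB}-K_0-o_p(1).$$
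The two corrections in $\widehat{\mathrm{LB}}$ are $O\{(nh_n^p)^{-1/4}\}$ and $O(n^{-1/4})$. This proves (b).

(c) For each covariate value, choose a path attaining $\mathrm{LB}_\gamma(x)$. The resulting population has the same observed law and satisfies the block model given the covariates and types. In it, $\bar\kappa\to\mathrm{LB}$ in probability. The coverage of $\hat\kappa$ proves (c). ∎

### A.7 Proof of Proposition 2

Exchanging the participants at positions $j$ and $l$ changes the probability of an assignment by a factor of at most $e^{\gamma|z_j-z_l|}$. Summing over $l$ shows that each participant occupies position $j$ with probability at most $p_j$.

Fix a link $(j,l)$ and put $e_i=\tau_i1\{z_j<v_i\le z_l\}\ge0$. Condition on the unordered pair $\{i,i'\}$ occupying these positions. The difference $R_{(l)}-R_{(j)}$ takes two values $x$ and $x'$, with $x+x'=e_i+e_{i'}$. Label them so that their probabilities $q$ and $1-q$ satisfy $1\le q/(1-q)\le\Gamma$.

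Then $\psi_\Gamma(x)\le x$ and $\psi_\Gamma(x')\le qx'/(1-q)$. The conditional mean of $\psi_\Gamma$ is therefore at most
$$q(x+x')\le\frac{\Gamma}{1+\Gamma}(e_i+e_{i'}).$$
Averaging over the pair gives
$$E\psi_\Gamma\le\frac{\Gamma}{1+\Gamma}\min(1,p_j+p_l)\sum_ie_i .$$
The link thus contributes at most $k^{-1}\sum_ie_i$ to $E(T)$. Each threshold lies in at most one link's interval, so summing over links completes the proof. ∎

## References

Acerenza, S., Bartalotti, O., Wich, H., and Kreider, B. (2026). Analytical average treatment effect bounds with outcome-dependent instruments. arXiv:2612.17164.

Baiocchi, M., Small, D. S., Lorch, S., and Rosenbaum, P. R. (2010). Building a stronger instrument in an observational study of perinatal care for premature infants. *Journal of the American Statistical Association*, 105.

Charnes, A. and Cooper, W. W. (1962). Programming with linear fractional functionals. *Naval Research Logistics Quarterly*, 9.

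Chen, Z., Cho, M. H., and Zhang, B. (2024). Manipulating a continuous instrumental variable in an observational study of premature babies. arXiv:2404.17734.

Dalal, A. and Tchetgen Tchetgen, E. J. (2025). Partial identification of causal effects for endogenous continuous treatments. arXiv:2508.13946.

Diegert, P., Masten, M. A., and Poirier, A. (2026). Assessing sensitivity to IV exclusion and exogeneity without first stage monotonicity. arXiv:2604.07604.

Ertefaie, A., Small, D. S., and Rosenbaum, P. R. (2018). Quantitative evaluation of the trade-off of strengthened instruments and sample size in observational studies. *Journal of the American Statistical Association*, 113.

Fogarty, C. B. (2020). Studentized sensitivity analysis for the sample average treatment effect in paired observational studies. *Journal of the American Statistical Association*, 115.

Heckman, J. J. and Vytlacil, E. (2005). Structural equations, treatment effects, and econometric policy evaluation. *Econometrica*, 73.

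Heng, S., Chiu, E. K., and Kang, H. (2024). Towards robust matched observational studies with general treatment types: consistency, efficiency, and adaptivity. arXiv:2403.14152 (revised version).

Heng, S., Zhang, B., Han, X., Lorch, S. A., and Small, D. S. (2023). Instrumental variables: to strengthen or not to strengthen? *Journal of the Royal Statistical Society, Series A*, 186.

Howard, S. R. and Pimentel, S. D. (2021). The uniform general signed rank test and its design sensitivity. *Biometrika*, 108.

McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics*. Cambridge University Press.

Rosenbaum, P. R. (1989). Sensitivity analysis for matched observational studies with many ordered treatments. *Scandinavian Journal of Statistics*, 16.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. *Biometrika*, 91.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics*, 8.

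Small, D. S. and Rosenbaum, P. R. (2008). War and wages: the strength of instrumental variables and their sensitivity to unobserved biases. *Journal of the American Statistical Association*, 103.

Tan, J., Blanchet, J., and Syrgkanis, V. (2026). Partial identification of policy-relevant treatment effects with instrumental variables via optimal transport. arXiv:2604.12263.

Yadlowsky, S., Namkoong, H., Basu, S., Duchi, J., and Tian, L. (2022). Bounds on the conditional and average treatment effect with unobserved confounding factors. *Annals of Statistics*, 50.

Zhang, J. (2025). A sensitivity analysis for the average derivative effect. arXiv:2511.06243.

Zhang, J. and Heng, S. (2024). Bridging the gap between design and analysis: randomization inference and sensitivity analysis for matched observational studies with treatment doses. arXiv:2409.12848.

Zhang, J., Small, D. S., and Heng, S. (2024). Sensitivity analysis for matched observational studies with continuous exposures and binary outcomes. *Biometrika*, 111.
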